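\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
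\DeclareMathOperator{\md}{mod}

\title{Equivalences between orbit categories\\ of hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu proved that two hereditary categories with tilting objects, one of them derived equivalent to a hereditary algebra, have triangle equivalent cluster categories exactly when they are derived equivalent. We remove both the hereditary algebra and the tilting objects from this theorem, and extend it to all of Keller's orbit categories. Let $\cH$ be a connected, non-semisimple, Ext-finite hereditary abelian category over any field $k$, and let $G$ be an autoequivalence of $D^b(\cH)$ satisfying Keller's finiteness conditions. We show that $D^b(\cH)/G$, regarded only as a $k$-linear category, determines the triangulated category $D^b(\cH)$, and determines $G$ up to conjugation and inversion. In particular, the Morita type theorem holds for the cluster categories and higher cluster categories of all Ext-finite hereditary categories with Serre duality, and for the root categories of all Ext-finite hereditary categories.

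\medskip
\noindent\textbf{Key words.} Hereditary categories, orbit categories, cluster categories, root categories, gradings.

\noindent\textbf{Mathematics Subject Classification.} 16E35, 16G20, 18G80, 20G15.
\end{abstract}

\section{Introduction}

Let $\cH$ be a hereditary abelian category with finite dimensional Hom- and Ext-spaces over a field $k$. Keller \cite{Ke} showed that the orbit category $D^b(\cH)/G$ is triangulated for every standard autoequivalence $G$ satisfying two finiteness conditions. The choice $G=\tau^{-1}[1]$ gives the cluster category $\cC(\cH)$ of \cite{BMRRT}, and $G=[2]$ gives the root category. A standard derived equivalence which intertwines two such autoequivalences induces a triangle equivalence between their orbit categories \cite{Ke}, \cite[Proposition 2.3]{Z}. Answering a question of Koenig, Zhu \cite[Theorem 4.1]{Z} proved a converse for cluster categories. He assumed that both hereditary categories have tilting objects and that one of them is derived equivalent to a hereditary algebra.

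The closest later result is due to Barot, Kussin and Lenzing \cite{BKL}. Over an algebraically closed field they recover the coherent sheaves on a weighted projective line from the cluster category, and study the lifting of its autoequivalences. By Happel's classification \cite{Hap}, this is the remaining case with a tilting object over such a field. Keller and Reiten \cite{KR} and Hanihara \cite{Han} recognize orbit categories of hereditary algebras among Calabi--Yau categories, and Hanihara and Iyama \cite[Section 6]{HI} lift autoequivalences of higher cluster categories of hereditary algebras. These results all use a tilting or cluster-tilting object. For algebras of global dimension two, cluster equivalence no longer implies derived equivalence, and one is led to graded derived equivalences instead \cite{AO}, \cite{Pa}.

Our first aim is to prove the converse of \cite[Proposition 2.3]{Z} for every $G$. Let $\cH$ and $\cH'$ be connected and not semisimple. We show in Theorem \ref{main} that every $k$-linear equivalence $D^b(\cH)/G\to D^b(\cH')/G'$ agrees on objects with one induced by a standard equivalence
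\[
\Phi\colon D^b(\cH)\longrightarrow D^b(\cH')\qquad\text{with}\qquad \Phi G\cong G'^{\,\pm1}\Phi .
\]
The given equivalence need not respect triangles or the shift. The field is arbitrary, and neither tilting objects nor Serre duality nor chain conditions are assumed. The two hypotheses on $\cH$ and $\cH'$ cannot be dropped (Remark \ref{sharp}).

Our second aim is to deduce the Morita type theorem for cluster categories, higher cluster categories and root categories, assuming only what is needed to define them (Corollary \ref{cluster}). It applies, for example, to weighted projective curves of any genus and to finite dimensional representations of finite quivers with oriented cycles.

An equivalence of orbit categories puts two gradings on one category. On any finite set of objects we conjugate the second grading so that it commutes with the first. Comparing gradings through tori of automorphism groups is a familiar idea; see \cite{Ro} and, for cluster categories, \cite{Pa}. The outcome is a bounded grading of $D^b(\cH)$, which is only defined locally. The main step is to show that every such grading is trivial. We do this by proving a weighted form of the known fact that paths in hereditary categories can be shortened to length two; see \cite[Theorem 5.1]{vR} and the work quoted there.

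Section 2 fixes notation and shows that $k$-linear equivalences between the derived categories in question are automatically standard. Section 3 treats local gradings. Section 4 contains the main theorem and its consequences.

\section{Basics on derived categories and orbit categories}

Let $k$ be a field with algebraic closure $\bar k$. Categories are essentially small, and all categories and functors are $k$-linear. A \emph{hereditary category} is a hereditary abelian category in which $\Hom$ and $\Ext^1$ are finite dimensional. Unless stated otherwise, $\cH$ and $\cH'$ are hereditary categories which are \emph{connected and not semisimple}. We put $\cD=D^b(\cH)$ and $\cD'=D^b(\cH')$.

The category $\cD$ is Krull--Schmidt, and $\ind\cD$ denotes a skeleton of its indecomposable objects. Each $X\in\ind\cD$ lies in a unique $\cH[n]$, and we write $\deg X=n$. If $\Hom(X,Y)\ne0$, then $\deg Y-\deg X\in\{0,1\}$.

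We call $A\xrightarrow{f}B\xrightarrow{g}W$ \emph{exact} if $f$ is a weak kernel of $g$. In a triangulated category this is the same as $g$ being a weak cokernel of $f$. Right minimal weak kernels and left minimal weak cokernels exist and are unique up to isomorphism; we just call them minimal. In a triangle
\[
A\xrightarrow{f}B\xrightarrow{g}W\xrightarrow{h}A[1],
\]
the map $f$ is right minimal if and only if $h$ is radical, if and only if $g$ is left minimal. Consequently:
\begin{itemize}
\item[$(*)$] If $f$ is radical and right minimal, then $g$ and $h$ are obtained from $f$ by taking two successive minimal weak cokernels.
\end{itemize}
We call $f$ \emph{reduced} if it is radical, left minimal and right minimal. This means that $f,g,h$ are all radical, so that $g$ and $h$ are reduced too. A nonzero non-isomorphism between indecomposables is reduced.

Our assumptions on $\cH$ imply that each $X\in\ind\cD$ is the source or the target of a nonzero radical map. Rotating a triangle, we see that it is the source of one, and that there is a path $X\to Y\to W\to X[1]$ of nonzero maps between indecomposables. In particular $\ind\cD$ is connected.

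By a \emph{heart} of $\cD$ we mean a full subcategory $\cK=\add\cK$ such that every indecomposable has a shift in $\cK$ and $\Hom(\cK,\cK[n])=0$ for $n\neq0,1$. It is then a hereditary category and the heart of a bounded $t$-structure \cite[Theorem 2.3]{CR}. Let $\cD_\dg$ be the dg quotient of the bounded complexes over $\cH$ by the acyclic ones. An equivalence $\cD\to\cD'$ is \emph{standard} if it is induced by a quasi-functor $\cD_\dg\to\cD'_\dg$. The following lemma is known; compare \cite[Section 3]{CR} and \cite[Corollary 7.9]{Lo}.

\begin{lemma}\label{dg}
Let $\cK$ be a heart of $\cD'$ and $\varphi\colon\cH\to\cK$ an equivalence. Up to isomorphism there is exactly one quasi-functor $\cD_\dg\to\cD'_\dg$ inducing $\varphi$ on $\cH$. It induces an equivalence $\cD\to\cD'$.
\end{lemma}

\begin{proof}
We use the universal properties of the pretriangulated hull and the dg quotient \cite{Dr}. They identify quasi-functors $\cD_\dg\to\cD'_\dg$ with those quasi-functors $\cH\to\cD'_\dg$ whose extension to bounded complexes kills the acyclic ones.

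Let $\cK_\dg\subseteq\cD'_\dg$ be the full dg subcategory on the objects of $\cK$. Since $\cH$ is concentrated in degree $0$, quasi-functors from $\cH$ to $\cK_\dg$ correspond to quasi-functors from $\cH$ to $\tau_{\le0}\cK_\dg$, and the latter category is quasi-equivalent to $\cK$. So $\varphi$ has a unique lift. Its extension kills acyclic complexes because $\varphi$ is exact. Up to $\varphi$, the resulting triangle functor is a realization functor for $\cK$, and it is an equivalence by \cite[Lemma 3.1]{CR}.
\end{proof}

We also need a variant of the Hilton--Rees theorem \cite{HR} which does not require injective objects.

\begin{lemma}\label{HR}
Let $\cK$ be a heart of $\cD$, and put $h_Y=\Hom(-,Y)|_{\cK}$ for $Y\in\cK[1]$. Every natural transformation $h_{Y'}\to h_Y$ is induced by a morphism $Y'\to Y$. This morphism is unique if $Y$ is indecomposable and $h_Y\ne0$.
\end{lemma}

\begin{proof}
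Let $\theta\colon h_{Y'}\to h_Y$ be natural. Given $\xi\colon X\to Y'$ with $X\in\cK$, form a triangle $E\xrightarrow{e}X\xrightarrow{\xi}Y'\to E[1]$. Then $E\in\cK$, so $\theta(\xi)e=\theta(\xi e)=0$. Hence
\[
A_\xi=\{a\in\Hom(Y',Y)\mid a\xi=\theta(\xi)\}
\]
is a nonempty affine subspace. Since $A_{(\xi_1,\xi_2)}=A_{\xi_1}\cap A_{\xi_2}$, any $A_\xi$ of minimal dimension is contained in all the others. Its elements induce $\theta$.

Now let $Y$ be indecomposable with $h_Y\neq0$, and suppose that $a\colon Y'\to Y$ induces zero. Write $\cone(a)=Q\oplus Q'$ with $Q\in\cK[1]$ and $Q'\in\cK[2]$. Since $\Hom(\cK,\cK[2])=0$, the component $q\colon Y\to Q$ induces an isomorphism $h_Y\to h_Q$. Its inverse is induced by some $r\colon Q\to Y$. Then $rq$ is not nilpotent, hence it is invertible. From $qa=0$ we get $a=0$.
\end{proof}

\begin{proposition}\label{standard}
Every $k$-linear equivalence $\Phi\colon\cD\to\cD'$ is isomorphic to a standard equivalence.
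\end{proposition}

\begin{proof}
Applying $(*)$ to a nonzero radical map starting at $X\in\ind\cD$ gives $\Phi(X[1])\cong\Phi(X)[1]$. So the essential image of $\cH$ is a heart. By Lemma \ref{dg} there is a standard equivalence $\Psi$ with $\Psi|_\cH\cong\Phi|_\cH$. The functor $\Theta=\Psi^{-1}\Phi$ fixes all isomorphism classes, and we have an isomorphism $\varepsilon\colon1\to\Theta$ on $\cH$. We shall extend $\varepsilon$ to $\cD$.

For a heart $\cK$, call an indecomposable $Y\in\cK[1]$ \emph{reachable} if $h_Y\ne0$. Let $\cK^+$ be obtained from $\cK$ by replacing $Y[-1]$ with $Y$ for each reachable $Y$. If $I\in\cK[1]$ is indecomposable and not reachable, then $\Hom(\cK,I)=0$ by definition, and $\Hom(I,Y)=0$ for all reachable $Y$ by Lemma \ref{HR}. These two vanishing statements show that $\cK^+$ is again a heart.

Put $\cK_0=\cH$ and $\cK_{r+1}=\cK_r^+$. Let $\cX_r$ be the full subcategory of those $X\in\ind\cD$ with $\deg X\geq0$ which lie in $\cK_r[n]$ for some $n\le0$. It contains $\ind\cK_r$, and $\cX_{r+1}$ arises from it by adding the objects reachable from $\cK_r$.

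Suppose that $\varepsilon$ is defined on $\cX_r$, and let $Y$ be one of the new objects. By Lemma \ref{HR} there is a unique isomorphism $\varepsilon_Y\colon Y\to\Theta Y$ with
\[
\varepsilon_Y\,\xi=\Theta(\xi)\,\varepsilon_X\qquad\text{for all }\xi\colon X\to Y,\ X\in\cK_r .
\]
Naturality for maps between new objects follows from the uniqueness in Lemma \ref{HR}. All other maps between new objects and $\cX_r$ vanish. Thus $\varepsilon$ extends to $\cX_{r+1}$.

If $X\in\cX_r$ and $\Hom(X,Y)\ne0$ with $Y\in\ind\cD$, then $Y\in\cX_{r+1}$. Every indecomposable of degree $\ge0$ is the end of a path starting in $\cH$. So $\varepsilon$ extends to all indecomposables of degree $\geq0$. Dually, it extends to those of degree $\le0$. Each nonzero map in $\ind\cD$ lies in one of these two subcategories, and therefore $\Theta\cong1$.
\end{proof}

Let $G$ be an autoequivalence of $\cD$. As usual we pass to an equivalent category and treat $G$ as an automorphism. The orbit category $\cD/G$ has the objects of $\cD$ and the morphism spaces $\bigoplus_{i\in\ZZ}\Hom_\cD(X,G^iY)$. Keller's conditions are:
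\begin{itemize}
\item[(g1)] for each $U\in\ind\cH$, the set of $i\in\ZZ$ with $G^iU\in\cH$ is finite;
\item[(g2)] for some $N$, each $G$-orbit in $\ind\cD$ has a member $X$ with $|\deg X|\le N$.
\end{itemize}
By Proposition \ref{standard} and Lemma \ref{dg}, $G$ has a dg lift, which is unique up to isomorphism. If (g1) and (g2) hold, then $\cD/G$ has a canonical triangulated structure \cite[Section 9.9]{Ke}.

We call $G$ \emph{positive} if there is $m\ge1$ such that $\deg G^mX>\deg X$ for all $X\in\ind\cD$. Corollary \ref{positive} will show that (g1) and (g2) hold exactly when $G$ or $G^{-1}$ is positive. Since $G$ and $G^{-1}$ have the same orbit category, it suffices to consider positive autoequivalences.

\section{Local gradings}

Any function $c\colon\ind\cD\to\ZZ$ defines a grading of $\ind\cD$, in which $\Hom(X,Y)$ has weight $c(Y)-c(X)$. In this section we show that there are no other bounded gradings. We need the result for gradings which are given only on subcategories, and which are compatible only up to automorphisms.

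\begin{definition}
A \emph{local grading} of $\cD$ is an increasing directed family of full subcategories $\cD_S$ of $\ind\cD$, with union $\ind\cD$, each equipped with a $\ZZ$-grading. We call the $\cD_S$ \emph{charts} and their degrees \emph{weights}. For $S\le S'$ we require an automorphism $z$ of $\cD_S$ which fixes the objects, takes the grading of $\cD_S$ to the restriction of the grading of $\cD_{S'}$, and has the following properties for morphisms $f,g$ in $\add\cD_S$.
\begin{itemize}
\item[(L1)] If the sequence $(f,g)$ is exact in $\cD$, then so is $(zf,zg)$.
\item[(L2)] If the minimal weak kernel of $f$ lies in $\add\cD_{S'}$, then so does that of $zf$. The same holds for minimal weak cokernels.
\end{itemize}
The local grading is \emph{bounded} if all weights in all charts lie in one interval $[-N,N]$.
\end{definition}

Fix a local grading. A homogeneous endomorphism of nonzero weight is nilpotent. Hence the radical of each chart is homogeneous, and the division rings $\End(X)/\rad\End(X)$ have weight $0$.

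A \emph{weighted object} is a finite formal sum of symbols $X\wt m$ with $X\in\ind\cD$ and $m\in\ZZ$. In a given chart, a \emph{homogeneous map} $X\wt m\to Y\wt n$ is a map $X\to Y$ of weight $n-m$. Homogeneous maps between sums are matrices of such maps. Two weighted objects related by a homogeneous isomorphism have the same summands, and we identify them. For indecomposable weighted objects $M,M'$, we say that there is an \emph{arrow} $M\to M'$ if there is a nonzero homogeneous map $M\to M'$. This does not depend on the chart.

Using the automorphisms $z$, we can move any finite diagram of homogeneous maps to any larger chart. The move does not change the weighted objects. It preserves commutativity, radical maps and minimal maps, and by (L1) it preserves exactness. By (L2) we can choose the new chart so that it contains the minimal weak kernels and cokernels of the moved maps. \emph{Each construction below takes finitely many steps, and before each step we move all data to a large enough chart.}

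\begin{lemma}\label{homog}
The minimal weak kernel and the minimal weak cokernel of a homogeneous map can be chosen homogeneous.
\end{lemma}

\begin{proof}
Let $f\colon A\to B$ be homogeneous in $\cD_S$, with minimal weak cokernel $B\to W$ and $W\in\add\cD_S$. The functor $L=\ker(\Hom(B,-)\to\Hom(A,-))$ on $\cD_S$ is graded. Forgetting weights, $\Hom(W,-)\to L$ is a projective cover. The top $L/\rad L$ is graded, so its values have homogeneous bases over the residue division rings. Lifting these bases gives a homogeneous map $B\to W'$ which kills $f$. The induced map $W\to W'$ is invertible modulo the radical, hence invertible. The case of weak kernels is dual.
\end{proof}

If one homogeneous map factors through another, then it does so homogeneously, as one sees by taking components. The weights are not assumed to be compatible with the shift. The next lemma provides a substitute.

\begin{lemma}\label{shift}
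There is a function $s\colon\ind\cD\to\ZZ$ with the following property. Put $\Sigma(X\wt m)=X[1]\wt{m+s(X)}$ and extend $\Sigma$ additively. Let $f\colon A\to B$ be homogeneous, radical and right minimal, and let
\[
A\xrightarrow{f}B\xrightarrow{g}W\xrightarrow{h}A'
\]
be obtained by taking two homogeneous minimal weak cokernels. Then $A'=\Sigma A$.
\end{lemma}

\begin{proof}
By $(*)$, the sequence becomes a triangle once we forget weights and suitably identify $A'$ with $A[1]$. Let $(f_1,g_1,h_1)$ be a second such sequence, starting at $A_1$ and ending at $A_1'$. Let $a,b$ be homogeneous maps with $bf=f_1a$. There are homogeneous maps $c,a'$ with $cg=g_1b$ and $a'h=h_1c$. We claim that
\begin{equation}\label{congr}
a'\equiv a[1]\quad\text{modulo the radical.}
\end{equation}
Indeed, complete $(a,b)$ to a morphism of triangles $(a,b,c_0)$. Then $c-c_0=uh$ for some $u$, and $(a'-a[1]-h_1u)h=0$. So $a'-a[1]=h_1u+v\circ f[1]$ for some $v$, and both $h_1$ and $f[1]$ are radical.

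Let $f_1,f_2$ be nonzero homogeneous radical maps starting at $X\wt0$. Such maps exist, and they are right minimal. Compare $f=\binom{f_1}{f_2}$ with each $f_i$, taking $a=1$ and for $b$ the projection. By \eqref{congr}, the three sequences end in the same weighted object. We define $s(X)$ by writing this object as $X[1]\wt{s(X)}$. This proves the lemma for indecomposable $A$.

In general, let $A=\bigoplus A_j$ with $A_j$ indecomposable, and let $p_j\colon A\to A_j$ be the projections. Let $b_j$ be a homogeneous weak cokernel of the restriction of $f$ to $\bigoplus_{i\ne j}A_i$. The radical map $f_j=b_jf|_{A_j}$ is nonzero because $f$ is right minimal, and $b_jf=f_jp_j$. By \eqref{congr} we obtain homogeneous maps $A'\to\Sigma A_j$ congruent to $p_j[1]$. Together they form an isomorphism $A'\to\Sigma A$.
\end{proof}

The map $\Sigma$ is a bijection on weighted objects. By Lemmas \ref{homog} and \ref{shift}, a homogeneous reduced map $A\to B$ extends, as far as we wish in both directions, to an exact sequence of homogeneous reduced maps
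\begin{equation}\label{long}
\cdots\to\Sigma^{-1}B\to\Sigma^{-1}W\to A\to B\to W\to\Sigma A\to\Sigma B\to\cdots .
\end{equation}
In particular, $\Sigma$ and $\Sigma^{-1}$ take arrows to arrows.

For indecomposable weighted objects, write $M\sim M'$ if there is an arrow, in either direction, between $M$ and some $\Sigma^nM'$. This relation is reflexive and symmetric. Let $\cO(T)$ be the class of weighted objects having no indecomposable summand $M$ with $M\sim T$. It is stable under $\Sigma^{\pm1}$. Applying $\Hom(T,-)$ and $\Hom(-,T)$ to \eqref{long} and taking homogeneous maps, we obtain:
\begin{itemize}
\item[$(**)$] If two of the objects $A,B,W$ in \eqref{long} lie in $\cO(T)$, then so does the third.
\end{itemize}

\begin{lemma}\label{short}
If $T\sim U\sim V\sim T'$, then $T\sim M\sim T'$ for some indecomposable weighted object $M$.
\end{lemma}

\begin{proof}
Suppose not. Then every indecomposable weighted object lies in $\cO=\cO(T)$ or in $\cO'=\cO(T')$. We have $U\notin\cO$ and $V\notin\cO'$. Replacing $V$ by some $\Sigma^nV$ and interchanging the two sides if necessary, we may assume that there is an arrow $U\to V$.

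Let $R\in\cD$ be the object underlying $U\oplus V$, and let $\cR$ be the thick subcategory which it generates. Put
\[
\ell(M)=\sum_{n\in\ZZ}\dim_k\Hom_\cD(R,M[n]),
\]
ignoring weights. This function is finite, additive on direct sums, subadditive on triangles, and positive on the nonzero objects of $\cR$. We now keep $R$ fixed. Consider all arrows $U\to V$ with $U\notin\cO$, $V\notin\cO'$ and with underlying objects in $\cR$, and choose one for which $\ell(U)+\ell(V)$ is minimal.

We have $U\in\cO'$ and $V\in\cO$. In particular $U\ne V$, so a nonzero homogeneous map $U\to V$ is reduced. Extend it to
\[
U\longrightarrow V\xrightarrow{\ g\ }W\xrightarrow{\ h\ }\Sigma U .
\]
By $(**)$, $W\notin\cO$. Write $W=W_1\oplus W_2$, where $W_1$ is indecomposable and not in $\cO$. Then $W_1\in\cO'$. Let $g_i$ and $h_i$ be the components of $g$ and $h$.

The map $g_1\colon V\to W_1$ is nonzero and radical, hence reduced. By $(**)$, its minimal weak kernel lies neither in $\cO$ nor in $\cO'$. So $\cone(g_1)$ has at least two indecomposable summands. Moreover $\cone(g_2)\neq0$, since $g_2$ is radical and $V\neq0$.

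Now $g$ is the composite of the diagonal $V\to V\oplus V$, whose cokernel is $(1,-1)$, with $g_1\oplus g_2$. The octahedral axiom gives a triangle
\[
V\xrightarrow{\ \xi\ }U[1]\longrightarrow\cone(g_1)\oplus\cone(g_2)\longrightarrow V[1]
\]
in $\cD$ with $\xi\circ(1,-1)=h\circ(g_1\oplus g_2)$. Thus $\xi=h_1g_1$ is a homogeneous map $V\to\Sigma U$ whose cone has at least three indecomposable summands. It is therefore neither zero nor invertible. Extending it to the left, we obtain an exact sequence of homogeneous reduced maps
\[
U\longrightarrow B\longrightarrow V\xrightarrow{\ \xi\ }\Sigma U ,
\]
where $B$ lies in $\cR$ and has at least three indecomposable summands.

By $(**)$, $B$ has indecomposable summands $U'\notin\cO$ and $V'\notin\cO'$. They are distinct, since each of them lies in one of the two classes. The minimality of the maps gives arrows $U'\to V$ and $U\to V'$. By the choice of $U\to V$, we have $\ell(U')\geq\ell(U)$ and $\ell(V')\geq\ell(V)$. But $B$ has a third summand, so
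\[
\ell(U')+\ell(V')<\ell(B)\le\ell(U)+\ell(V).
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{trivial}
For every bounded local grading of $\cD$ there is a function $c\colon\ind\cD\to\ZZ$ such that, in every chart, $\Hom(X,Y)$ is concentrated in weight $c(Y)-c(X)$.
\end{theorem}

\begin{proof}
Consider the unoriented graph formed by the indecomposable weighted objects and the arrows. Adding a constant to all weights is an automorphism of this graph.

Suppose that $X\wt0$ and $X\wt m$ lie in the same component, with $m\ne0$. Then this component contains $X\wt{jm}$ for all $j$. Repeated use of Lemma \ref{short} gives, for each $j$, an integer $n$ and an unoriented path of length two from $X\wt0$ to
\[
\Sigma^n(X\wt{jm})=X[n]\wt{jm+s_n},
\]
where $s_n$ depends only on $X$ and $n$. An arrow changes the degree by at most $1$ and the weight by at most $N$. So $|n|\le2$ and $|jm+s_n|\le2N$. This is impossible for large $j$.

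Since $\ind\cD$ is connected, a fixed component of the graph therefore contains exactly one vertex $X\wt{c(X)}$ for each $X$. A nonzero map $X\to Y$ of weight $w$ gives an arrow $X\wt{c(X)}\to Y\wt{c(X)+w}$. Hence $w=c(Y)-c(X)$.
\end{proof}

The unweighted case of Lemma \ref{short} also clarifies Keller's conditions.

\begin{corollary}\label{positive}
\begin{itemize}
\item[\rm(a)] For an equivalence $\Phi\colon\cD\to\cD'$, any two values of the function $\deg\Phi X-\deg X$ on $\ind\cD$ differ by at most $2$.
\item[\rm(b)] For an autoequivalence $G$ of $\cD$, each of {\rm(g1)} and {\rm(g2)} holds if and only if $G$ or $G^{-1}$ is positive.
\item[\rm(c)] A positive $G$ acts freely on $\ind\cD$. There are a set $\Lambda$ of representatives of its orbits and an integer $N$ such that $\Hom(X,G^iY)=0$ for all $X,Y\in\Lambda$ and $|i|>N$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The function is invariant under the shift by Proposition \ref{standard}, and it changes by at most $1$ along a nonzero map. Apply Lemma \ref{short} to the grading in which all weights are zero. It shows that any two indecomposables are joined, up to shift, by an unoriented path of length two.

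(b), (c) Put $e_i(X)=\deg G^iX-\deg X$. Suppose first that $|e_i(X)|\le2$ for all $i$ and $X$. Then, for fixed $X$, the objects $G^iX$ have the same degree for infinitely many $i$, so (g1) fails. Objects of large degree show that (g2) fails too. Otherwise $e_m(X)\ge3$ for some $m\in\ZZ$ and some $X$. By (a), $e_m\ge1$ everywhere, so $G$ or $G^{-1}$ is positive.

Now let $G$ be positive. Each $e_i$ is bounded by (a). It follows that $e_i(X)\to\pm\infty$ as $i\to\pm\infty$, uniformly in $X$. This gives (g1) and the freeness of the action. Since $e_1$ is bounded, it also gives (g2). Any set $\Lambda$ of representatives of bounded degree now satisfies (c).
\end{proof}

\section{Equivalences between orbit categories}

An equivalence $\Phi\colon\cD\to\cD'$, together with an isomorphism $\Phi G\cong G'\Phi$, induces an equivalence $\Phi_G\colon\cD/G\to\cD'/G'$. Our main result is the converse.

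\begin{theorem}\label{main}
Let $\cH$ and $\cH'$ be connected, non-semisimple hereditary categories over a field $k$. Let $G$ and $G'$ be positive autoequivalences of $\cD=D^b(\cH)$ and $\cD'=D^b(\cH')$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\cD/G$ and $\cD'/G'$ are equivalent as $k$-linear categories.
\item[\rm(b)] $\cD/G$ and $\cD'/G'$ are triangle equivalent.
\item[\rm(c)] There is a standard equivalence $\Phi\colon\cD\to\cD'$ with $\Phi G\cong G'\Phi$.
\end{itemize}
Given a $k$-linear equivalence $\alpha\colon\cD/G\to\cD'/G'$, one can choose $\Phi$ so that $\alpha(X)\cong\Phi_G(X)$ for all objects $X$. If for all $X,Y\in\ind\cD$ there is at most one $i$ with $\Hom(X,G^iY)\ne0$, one can even arrange that $\alpha\cong\Phi_G$ as $k$-linear functors.
\end{theorem}

The proof uses two theorems of Borel and Tits. Let $\Gamma$ be a smooth connected affine $k$-group, and let $R_{u,k}(\Gamma)$ be its largest smooth connected unipotent normal $k$-subgroup. All cocharacters are defined over $k$. For a cocharacter $\eta$, let $P_\Gamma(\eta)$ be the subgroup of those $g$ for which $\lim_{t\to0}\eta(t)g\eta(t)^{-1}$ exists. The subgroups $P_\Gamma(\eta)R_{u,k}(\Gamma)$ are called pseudo-parabolic.
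\begin{itemize}
\item[(BT1)] The maximal $k$-split tori of $\Gamma$ are conjugate under $\Gamma(k)$.
\item[(BT2)] Let $T$ be a maximal $k$-split torus and $P\supseteq T$ a pseudo-parabolic subgroup. Then $\Gamma(k)=P(k)\,N_\Gamma(T)(k)\,P(k)$.
\end{itemize}
These are \cite[Theorems C.2.3 and C.2.8]{CGP}. The second is stated there for minimal $P$. This suffices, because $P$ contains a minimal pseudo-parabolic subgroup containing $T$, by \cite[Proposition C.2.4]{CGP} and (BT1).

A cocharacter $\mu$ of $\Gamma$ grades every $\Gamma$-module $V$. We write $V^{\mu=i}$, $V^{\mu>i}$ and so on for the corresponding sums of weight spaces. We say that $\nu$ is \emph{transverse} to $\mu$ on $V$ if
\[
V=V^{\mu>i}\oplus V^{\nu\le i}\qquad\text{for all }i\in\ZZ .
\]
If $V$ is finite dimensional, this forces $\mu$ and $\nu$ to have the same weights on $V$.

\begin{lemma}\label{group}
Let $\lambda,\mu$ be cocharacters of $\Gamma$, and let $V$ be a finite dimensional $\Gamma$-module. Then some cocharacter $\nu$ of $\Gamma$ commutes with $\lambda$ and is transverse to $\mu$ on $V$.
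\end{lemma}

\begin{proof}
Choose a maximal $k$-split torus $T$ containing the image of $\lambda$. By (BT1), $\mu=g\mu_0g^{-1}$ for some $g\in\Gamma(k)$ and some cocharacter $\mu_0$ of $T$. Take a cocharacter $\eta_0$ of $T$ which separates the weights of $T$ on $V$, and put $\eta=r\mu_0+\eta_0$ with $r\gg0$. Then the weight spaces of $\eta$ on $V$ are those of $T$, and each $V^{\mu_0>i}$ has the form $V^{\eta>j}$.

Let $P=P_\Gamma(\eta)R_{u,k}(\Gamma)$. By (BT2), $g=pnp'$ with $p,p'\in P(k)$ and $n\in N_\Gamma(T)(k)$. Put $\nu=n\mu_0n^{-1}$. This is a cocharacter of $T$, so it commutes with $\lambda$.

The sum map $V^{\mu>i}\oplus V^{\nu\le i}\to V$ is a natural transformation between exact functors of $V$. So it is enough to check transversality on each composition factor $W$ of $V$. The group $R_{u,k}(\Gamma)$ acts trivially on $W$. Hence $P$ preserves all the subspaces $W^{\eta>j}$, and
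\[
W^{\mu>i}=pnp'\,W^{\mu_0>i}=p\,W^{\nu>i}=W^{p\nu p^{-1}>i}.
\]
Both $\nu$ and $p\nu p^{-1}$ are cocharacters of $P$. On each factor of the $P$-stable filtration $(W^{\eta>j})_j$, the cocharacter $\nu$ acts by scalars, so it acts in the same way as $p\nu p^{-1}$. Thus $\nu$ is transverse to $p\nu p^{-1}$ on these factors. By exactness again, the same holds on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (c). By Lemma \ref{dg}, the dg lifts of $\Phi G$ and $G'\Phi$ are isomorphic. So (b) follows from the functoriality of orbit categories \cite[Section 9.4]{Ke}, \cite[Proposition 2.3]{Z}. Clearly (b) implies (a). It remains to construct $\Phi$ from a $k$-linear equivalence $\alpha$.

\medskip
\noindent(I) \emph{Two gradings on one category.}
Choose $\Lambda$ as in Corollary \ref{positive}(c), and let $\cE$ be the full subcategory of $\cD/G$ on $\Lambda$. It is Hom-finite and carries the grading
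\[
\cE(X,Y)^{\lambda=i}=\Hom_\cD(X,G^iY).
\]
The radical maps of $\cD$ span an ideal of $\cE$ whose homogeneous endomorphisms are nilpotent. As $G$ acts freely, this ideal is the radical of $\cE$, and $\cE$ is a skeleton of the indecomposables of the Krull--Schmidt category $\cD/G$.

For any grading $\kappa$ of $\cE$, let $\cE_\kappa$ be the category with object set $\Lambda\times\ZZ$ and morphism spaces
\[
\cE_\kappa\bigl((X,i),(Y,j)\bigr)=\cE(X,Y)^{\kappa=j-i}.
\]
We identify $\ind\cD$ with $\cE_\lambda$, so that $G(X,i)=(X,i+1)$.

Construct $\Lambda'$ and $\cE'$ from $(\cD',G')$ in the same way. After replacing $\alpha$ by an isomorphic functor, it restricts to an isomorphism $\cE\to\cE'$, which we treat as an identification. Then $\cE$ has a second grading $\mu$, whose degrees lie in some interval $[-N,N]$. We have $\ind\cD'=\cE_\mu$ and $G'(X,i)=(X,i+1)$. The radical of $\cE$ is homogeneous for both gradings.

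\medskip
\noindent(II) \emph{Commuting gradings on finite sets.}
For a finite set $S\subseteq\Lambda$ put $V_S=\bigoplus_{X,Y\in S}\cE(X,Y)$. The two gradings define cocharacters $\lambda,\mu$ of $\mathrm{GL}(V_S)$. By \cite[Proposition 2.2]{Bo}, their images generate a smooth connected closed $k$-subgroup $\Gamma_S$, and every element of $\Gamma_S(\bar k)$ is a finite product of elements $\lambda(t)$ and $\mu(t)$ with $t\in\bar k^\times$. Such a product acts on all of $\cE\otimes_k\bar k$. Therefore:
\begin{itemize}
\item[$(\dagger)$] Every element of $\Gamma_S(k)$ extends to an automorphism of $\cE\otimes_k\bar k$ which fixes the objects and preserves $(\rad\cE)\otimes_k\bar k$.
\end{itemize}

Let $Z_S$ be the centralizer of $\lambda$ in $\Gamma_S$; it is smooth and connected. Let $Q_S$ be the set of those $Z_S(k)$-conjugacy classes of cocharacters of $Z_S$ which have a member transverse to $\mu$ on $V_S$. By Lemma \ref{group}, $Q_S$ is nonempty. It is also finite. Indeed, by (BT1) each class meets a fixed maximal split torus of $Z_S$, and this torus has only finitely many cocharacters whose weights on the faithful module $V_S$ lie in $[-N,N]$.

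For $S\subseteq S'$, restriction to the direct summand $V_S$ of $V_{S'}$ gives maps $Z_{S'}\to Z_S$ and $Q_{S'}\to Q_S$. A directed inverse system of nonempty finite sets has a nonempty limit. Hence we can choose cocharacters $\nu_S$ of $Z_S$, each transverse to $\mu$ on $V_S$, such that for $S\subseteq S'$
\begin{equation}\label{conj}
\nu_{S'}|_{V_S}=z\,\nu_S\,z^{-1}\qquad\text{for some }z\in Z_S(k).
\end{equation}

\noindent(III) \emph{The $\nu_S$ form a bounded local grading of $\cD$.}
Let $\cD_S$ be the full subcategory of $\ind\cD=\cE_\lambda$ on $S\times\ZZ$. Since $\nu_S$ commutes with $\lambda$, it grades $\cD_S$, with weights in $[-N,N]$. The element $z$ in \eqref{conj} also commutes with $\lambda$, so it defines an automorphism of $\cD_S$. This automorphism relates the two gradings as required. We check (L1) and (L2), using an extension $\hat z$ of $z$ as in $(\dagger)$.

A sequence $(f,g)$ in $\add\cD_S$ is exact in $\cD$ if and only if $\Hom_{\cD/G}(T,-)$ takes it to an exact sequence for every $T\in\Lambda$. After tensoring with $\bar k$, the automorphism $\hat z$ identifies the sequences of vector spaces obtained from $(f,g)$ and from $(zf,zg)$. This proves (L1).

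For $f\colon A\to B$, let $L_f$ be the kernel of $\Hom_{\cD/G}(-,f)$, as a functor on $\cE$. The minimal weak kernel of $f$ in $\cD$ has a summand in the orbit of $T\in\Lambda$ if and only if $(L_f/\rad L_f)(T)\ne0$. Since $\hat z$ preserves $(\rad\cE)\otimes\bar k$, this space has the same dimension for $f$ and for $zf$. The dual argument applies to weak cokernels. As the charts are unions of orbits, (L2) follows.

\medskip
\noindent(IV) \emph{A global grading.}
Let $c\colon\Lambda\times\ZZ\to\ZZ$ be the function given by Theorem \ref{trivial}. The weights are invariant under $G$. So the function $c(X,i+1)-c(X,i)$ is constant along nonzero maps. Since $\ind\cD$ is connected, it is a constant $a\in\ZZ$. Write $c(X)=c(X,0)$. Then all the $\nu_S$ are restrictions of one grading $\nu$ of $\cE$, in which
\begin{equation}\label{nu}
\cE(X,Y)^{\lambda=i}\quad\text{has degree}\quad ai+c(Y)-c(X).
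\end{equation}
Moreover, $\nu$ is transverse to $\mu$ on every space $V=\cE(X,Y)$.

Put $K_i(X,Y)=V^{\mu\ge i}\cap V^{\nu\le i}$. Transversality at $i$ and at $i-1$ gives
\[
V^{\mu\ge i}=K_i(X,Y)\oplus V^{\mu>i},\qquad V^{\nu\le i}=K_i(X,Y)\oplus V^{\nu<i}.
\]
So the two projections $V^{\nu=i}\leftarrow K_i(X,Y)\to V^{\mu=i}$ are bijective. The identity maps lie in $K_0$, we have $K_jK_i\subseteq K_{i+j}$, and both projections respect composition. We obtain an isomorphism of graded categories
\[
\theta\colon(\cE,\nu)\longrightarrow(\cE,\mu)
\]
which fixes the objects. In particular $\cE_\nu\cong\cE_\mu=\ind\cD'$.

\medskip
\noindent(V) \emph{The derived equivalence.}
By \eqref{nu}, the function $(X,j)\mapsto j-c(X)\in\ZZ/a\ZZ$ is constant along nonzero maps in $\cE_\nu$. It is surjective and $\ind\cD'$ is connected, so $a=\pm1$. Hence $(X,i)\mapsto(X,ai+c(X))$ defines an isomorphism $\cE_\lambda\to\cE_\nu$. Composing it with $\theta$ and extending additively, we obtain an equivalence
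\[
\Phi\colon\cD\to\cD'\qquad\text{with}\qquad\Phi G\cong G'^{\,a}\Phi .
\]
By Proposition \ref{standard}, we may take $\Phi$ to be standard. By Corollary \ref{positive}(a), it changes degrees by a bounded amount. Since $G$ and $G'$ are both positive, it follows that $a=1$. This proves (c).

Under our identification of $\cE$ with $\cE'$, the functor $\alpha$ is the identity and $\Phi_G$ is isomorphic to $\theta$. So they agree on isomorphism classes of objects. Suppose finally that each $\cE(X,Y)$ is concentrated in one $\lambda$-degree. Then it is concentrated in one $\nu$-degree and, by transversality, in the same $\mu$-degree. In this case $\theta$ is the identity, and $\alpha\cong\Phi_G$.
\end{proof}

We now allow $\cH$ to be any hereditary category, possibly disconnected or semisimple. For $n\ge1$ put $\cR_n(\cH)=D^b(\cH)/[n]$. If $D^b(\cH)$ has a Serre functor $\mathbb S=\tau[1]$, put $\cC_d(\cH)=D^b(\cH)/\mathbb S^{-1}[d]$ for $d\ge2$. Thus $\cC_2(\cH)$ is the cluster category and $\cR_2(\cH)$ is the root category.

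\begin{corollary}\label{cluster}
Let $\cH$ and $\cH'$ be arbitrary hereditary categories over $k$ whose derived categories have Serre functors, and let $d\ge2$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\cC_d(\cH)$ and $\cC_d(\cH')$ are equivalent as $k$-linear categories.
\item[\rm(b)] $\cC_d(\cH)$ and $\cC_d(\cH')$ are triangle equivalent.
\item[\rm(c)] $\cH$ and $\cH'$ are derived equivalent.
\end{itemize}
For each $n\ge1$ the same holds for $\cR_n$ in place of $\cC_d$, without the assumption on Serre functors.
\end{corollary}

\begin{proof}
Since $\Hom(X,\mathbb SX)\neq0$, the functor $\mathbb S^{-1}[d]$ raises the degree of each indecomposable by $d-1$ or $d$. So it is positive, as is $[n]$. Both functors commute with triangle equivalences up to isomorphism, and both preserve the decomposition of $\cH$ into connected components.

A semisimple component of $\cH$ has the form $\md\Delta$ for a finite dimensional division algebra $\Delta$, and its Serre functor is the identity. A derived equivalence matches the components of $\cH$ with those of $\cH'$, and it matches semisimple components with equivalent ones. So (c) implies (b), by Theorem \ref{main} applied to the remaining components. Clearly (b) implies (a).

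Assume (a), and consider the connected components of $\cC_d(\cH)$ as a $k$-linear category. Each non-semisimple component of $\cH$ contributes exactly one, and its radical is nonzero. Each component $\md\Delta$ contributes $d$ copies of $\md\Delta$. Hence, for each $\Delta$, the categories $\cH$ and $\cH'$ have the same number of components equivalent to $\md\Delta$. The remaining components correspond bijectively, and corresponding ones are derived equivalent by Theorem \ref{main}. This proves (c). The proof for $\cR_n$ is the same, with $n$ in place of $d$.
\end{proof}

The case $d=2$ contains \cite[Theorem 4.1]{Z}. For higher cluster categories and root categories we obtain a description of all equivalences.

\begin{corollary}
Let $\cH$ and $\cH'$ be connected and not semisimple. For $n\ge2$, every $k$-linear equivalence $\cR_n(\cH)\to\cR_n(\cH')$ is isomorphic to one induced by a standard derived equivalence. If Serre functors exist, the same holds for every $k$-linear equivalence $\cC_d(\cH)\to\cC_d(\cH')$ with $d\ge3$.
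\end{corollary}

\begin{proof}
In these cases $G$ raises all degrees by at least $2$. So the last assertion of Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{sharp}
(1) Theorem \ref{main} fails without connectedness. If $G(X,Y)=(Y[1],X)$ on $\cD\times\cD$, then $(\cD\times\cD)/G\simeq\cD/[1]$.

(2) It also fails for semisimple categories. Take $k=\mathbb R$ and $\cH=\cH'=\md\mathbb C$. Let $G=[1]$, and let $G'$ be the composite of $[1]$ with complex conjugation. Both orbit categories are $k$-linearly equivalent to $\md\mathbb C$. But no triangle equivalence conjugates $G$ into $G'$, since triangle equivalences commute with $[1]$.

(3) For $\cC_2$ and $\cR_1$, Theorem \ref{main} lifts a given equivalence on objects. We do not claim that in these cases it is always isomorphic, as a functor, to an induced one.
\end{remark}

\end{document}
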